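# Passive photonic CPHASE gate with exponentially small error via identical two-level systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $N$ identical, non-interacting two-level emitters on an ordinary bidirectional waveguide can give two counterpropagating photons a conditional phase of $\pi$, with an error of at most $30e^{-N/10}$ in the limit of long pulses. Only the emitter positions and the carrier frequency are adjusted. A second arrangement, with direct exchange between neighbors, also has exponentially small error and needs only polylogarithmically long pulses. Both work for every pulse shape in a given time–frequency window, and for that task their number of emitters is optimal up to a constant factor.

---

Photons travel well because they barely interact, and for the same reason two-photon logic is hard. The simplest conditional phase (CPHASE) gate would be a static, undriven medium that changes the sign of the state when two photons cross inside it. In this paper we show that a row of identical two-level emitters (TLEs) is such a medium, with an error that falls exponentially with the number of emitters.

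A localized nonlinearity tends to entangle the photon spectra [1]. Brod and Combes avoided this by sending the photons in opposite directions through a chain of cross-Kerr sites [2]. Konyk and Gea-Banacloche carried the idea over to $n$ pairs of TLEs on a non-chiral waveguide [3]. With direct exchange inside each pair they obtained a phase $\pi$ and a fitted infidelity $0.988\,n^{-1.57}$. Without it they obtained a phase $\pi/2$ and a fit $8.16\,n^{-1.97}$. Later array proposals use chirally coupled three-level emitters [4], two chiral modes [5], or transmon molecules [6]. In such arrays the collision phase depends on frequency, while the pulses must be short enough to fit inside the medium, and the reported convergence is algebraic. Other recent proposals add cavities or scatter the photons repeatedly off one emitter, and have been assessed numerically [7]. We know of no published passive gate with an exponentially small error bound.

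We use a collision phase that does not depend on frequency at all. Excitations of a spin chain with nearest-neighbor exchange are free fermions, and interchanging two of them gives exactly $-1$. This has been proposed as a gate for spins [8], and for photons that are stored and retrieved with control fields [9]. What is new here is that bare TLEs on an ordinary waveguide can be made to act as such a chain, although their photon-mediated coupling has infinite range. We also show how to match the chain to the waveguide with exponential accuracy.

We work in the lossless Markovian model of [3] and use the same fidelity,

$$
\sqrt{\mathcal F}\,e^{i\Phi}=\langle\Psi_{\rm tar}|\Psi\rangle ,\qquad \varepsilon\equiv 1+\sqrt{\mathcal F}\cos\Phi . \tag{1}
$$

Here $\Psi$ is the scattered two-photon state, and $\Psi_{\rm tar}$ is the product of the two wavepackets transmitted separately. The target is not renormalized, so reflection counts as an error. The quantity $\varepsilon$ bounds $1-\sqrt{\mathcal F}$, and it vanishes only if $\Phi=\pi$.

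We consider two kinds of input. The first is a pair of simultaneous Gaussian photons with spectral standard deviation $\sigma_\omega$. The second is any pair from the class $\mathcal C(B,T,\mu)$. This class consists of all wavepackets with probability at most $\mu$ outside the band $|\omega|\le B$ and at most $\mu$ outside the window $|t|\le T/2$. The two photons may differ in shape, color and arrival time.

The first scheme has $L\ge 2$ resonant TLEs with exchange couplings $J_c$ between neighbors. The chain bridges a break in the waveguide, and each end emitter radiates into its own half with amplitude decay rate $\kappa$. We take the couplings of a Butterworth filter with cutoff $\Omega$ [10]:

$$
\kappa=\frac{\Omega}{s_1},\qquad J_c=\frac{\Omega}{\sqrt{s_cs_{c+1}}},\qquad s_c=2\sin\frac{(2c-1)\pi}{2L}. \tag{2}
$$

The gate can fail in only two ways: a photon is reflected, or one photon leaves before the other arrives. Both are exponentially unlikely. In the Supplemental Material we prove

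$$
\varepsilon\le 28\,e^{-0.3L}\qquad(\text{Gaussians},\ \Omega=\sigma_\omega\sqrt L), \tag{3}
$$

$$
\varepsilon\le 38\mu+30\,e^{4BT-L}\qquad(\text{class }\mathcal C,\ \Omega=2B). \tag{4}
$$

In the Gaussian case no coupling exceeds $\sigma_\omega L^{3/2}/2$. In units of the inverse of the largest coupling, the pulse duration therefore grows as $[\ln(1/\varepsilon)]^{3/2}$. The interacting scheme of [3] needs about $\varepsilon^{-1/2}$.

The second scheme uses the non-interacting hardware of [3]: identical TLEs, each with amplitude decay rate $\Gamma$ into an unbroken, non-chiral waveguide. We take $N=3L$, with $L$ even, and group the emitters in trimers. The propagation phases across the two gaps of trimer $c$ are

$$
\eta a_c=\eta\,(2+r_c/l_c),\qquad \eta b_c=\eta\,(2+l_c/r_c). \tag{5}
$$

The phase from the last emitter of one trimer to the first emitter of the next is $\pi/2$. All phases are modulo $2\pi$, so the emitters may be wavelengths apart. The positive numbers $l_c$, $r_c$, $u$ solve

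$$
l_c^2+l_cr_c+r_c^2=\tfrac12,\qquad ul_1^2=ur_L^2=\frac1{s_1},\qquad u\,r_cl_{c+1}=\frac1{\sqrt{s_cs_{c+1}}}, \tag{6}
$$

and we show that a solution exists for every even $L$. Finally, $\eta^2=u\Omega/2\Gamma$, with $\Omega$ chosen as in (3) or (4), and the carrier is tuned $2\eta\Gamma$ below the atomic resonance.

For small $\eta$, each trimer has a nearly dark state at the carrier frequency, with amplitudes $(l_c,-l_c-r_c,r_c)$. Its bright state makes the trimer a mirror [11], so light leaking from one dark state reaches only the adjacent trimers. Three emitters are needed for this to survive a collision. A pair in its dark state is a spin singlet and is transparent, so a second excitation could hop past it. A trimer in its dark state has spin $1/2$: it remains a mirror, and it has no dark state with two excitations. The array therefore becomes the chain (2).

Our main result is that, for an absolute constant $p$ and all even $L$,

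$$
\boxed{\ \varepsilon\le 30\,e^{-N/10}+N^p\,\frac{\sigma_\omega}{\Gamma}\ } \tag{7}
$$

for Gaussian photons. For every pair in $\mathcal C(B,T,\mu)$, with a further absolute constant $C_0$,

$$
\varepsilon\le C_0\left(\mu+e^{4BT-N/3}\right)+N^p\,\frac B\Gamma . \tag{8}
$$

Thus the non-interacting array reaches the full phase $\pi$ with $O(\ln(1/\varepsilon))$ emitters. For sufficiently long pulses, $N=174$ guarantees $\varepsilon<10^{-6}$. Extrapolating the fits of [3] to that infidelity gives about $1.3\times10^4$ emitters for phase $\pi$, or $6\times10^3$ for phase $\pi/2$. Our constants are not optimized, and (7) improves on the phase-$\pi$ fit only beyond roughly 100 emitters.

For a gate that must accept every pulse shape, these emitter counts cannot be reduced by more than a constant factor. Suppose $BT\ge8\ln(1/\mu)$. We prove that any lossless Markovian array of $N$ TLEs with two channels, no trapped single excitation, and error at most $\varepsilon$ on all of $\mathcal C(B,T,\mu)$ has

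$$
N\ge(1-5\varepsilon)\,\frac{BT}{2\pi}. \tag{9}
$$

In the same regime, (4) and (8) give error $O(\mu)$ with $O(BT)$ emitters, provided $B/\Gamma$ is small enough in the second scheme.

The non-interacting scheme pays for its simplicity in time. Equation (7) asks for a pulse duration of order $1/(\Gamma\varepsilon)$, up to logarithms, which is longer than in [3]. Its sensitivity to imperfections follows from this, and here we give only estimates. A photon spends a time of order $L/\Omega$ in either device, so decay at a rate $\gamma$ into other modes costs an error of order $\gamma L/\Omega$. This is $\gamma L^2/\kappa$ in the first scheme, but about $\gamma/(\Gamma\varepsilon)$ in the second. The trimer resonances must also agree to well within $\Omega$, which requires the phases (5) to be set to better than $\eta^2$. As in [2,3], the target includes the single-photon dispersion, which must be compensated or applied equally to idle photons.

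In conclusion, identical TLEs on an ordinary waveguide suffice for a passive $\pi$ phase gate with exponentially small error. No direct interaction, chirality, cavity or control field is needed. Whether non-interacting emitters can reach this accuracy with pulses as short as those of the first scheme remains open.

---

# Supplemental Material

## 1. Introduction

Section 2 gives the two-photon solution for a general array and an exact expression for its distance from an ideal gate. Section 3 proves (3) and (4). Section 4 constructs the trimer positions, and Section 5 proves (7) and (8). Section 6 proves (9).

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the $L^1$ and $L^2$ norms in time. The symbol $O^*(x)$ denotes a quantity bounded by $L^px$ for some absolute constant $p$.

We will need one elementary bound. Let $X$ be an $m\times m$ matrix with $X+X^\dagger\ge0$, whose eigenvalues have real parts at least $\gamma>0$. Then

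$$
\int_0^\infty\|e^{-Xt}\|\,dt\le \frac{2m\ln(3m)}{\gamma}. \tag{S1}
$$

To see this, let $Y=e^{-X\ln(3m)/\gamma}$. It is a contraction with eigenvalues of modulus at most $1/(3m)$. The Cayley–Hamilton theorem gives $\|Y^m\|\le(1+\frac1{3m})^m-1<\frac12$. Summing a geometric series gives (S1).

## 2. Solution for two photons and a general array

Let $\sigma_j$ lower emitter $j$, let $|0\rangle$ be the ground state, and let $\mathcal H_n$ be the space with $n$ excitations. Channels 1 and 2 enter and leave on the left and right, respectively. In the Markovian approximation [12], an amplitude $y\in\mathcal H_n$ with inputs $h_\alpha\in\mathcal H_{n-1}$ and outputs $o_\alpha\in\mathcal H_{n-1}$ obeys

$$
\dot y=-Ky-\sum_\alpha M_\alpha^\dagger h_\alpha,\qquad o_\alpha=\sum_\beta C_{\alpha\beta}(h_\beta+M_\beta y). \tag{S2}
$$

Here $K=\sum K_{jk}\sigma_j^\dagger\sigma_k$, the $M_\alpha$ are linear in the $\sigma_j$, $C$ is unitary, and $K+K^\dagger=\sum_\alpha M_\alpha^\dagger M_\alpha$.

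We assume that no single excitation is trapped. This holds in both schemes. In each, the coupling matrix or its inverse is tridiagonal, with nonzero off-diagonal entries and damping at the ends. An undamped eigenvector would vanish at one end, and hence everywhere.

If a forcing term $\rho$ is added to $\dot y$, then

$$
\frac{d}{dt}\|y\|^2=\|h\|^2-\|o\|^2+2\,\mathrm{Re}\langle y|\rho\rangle. \tag{S3}
$$

For $y(-\infty)=0$, integration gives

$$
\sup_t\|y\|\le\|h\|_2+2\|\rho\|_1,\qquad \|o\|_2\le\|h\|_2+2\|\rho\|_1 . \tag{S4}
$$

Let photon $f$ enter from the left and photon $g$ from the right. The one-excitation problems with inputs $(f,0)$ and $(0,g)$ have solutions $\psi_f,\psi_g$ and outputs $f_\alpha,g_\alpha$. The reflection probabilities are $R_f=\|f_1\|_2^2$ and $R_g=\|g_2\|_2^2$, and we set $R=R_f+R_g$.

With both photons present, the doubly excited amplitude $\chi$ solves (S2) with $h=(f\psi_g,\,g\psi_f)$. Its output $\xi_\alpha(t)$ is the excitation left in the emitters when the first photon leaves through channel $\alpha$ at time $t$. The first photon may also leave while the other has yet to arrive. Hence, for $t'>t$, the scattered amplitude $\Psi_{\alpha\beta}(t,t')$ is the output of a one-excitation problem with initial state $\xi_\alpha(t)$ and inputs

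$$
\big(g_\alpha(t)f(t'),\ f_\alpha(t)g(t')\big).
$$

For independent photons the amplitude would be $\Psi_{\rm lin}=f_\alpha(t)g_\beta(t')+g_\alpha(t)f_\beta(t')$. This is the output for the same inputs, but with the initial state

$$
\xi^{\rm lin}_\alpha=f_\alpha\psi_g+g_\alpha\psi_f .
$$

Adding the two problems and integrating (S3) over $t'$ gives the exact identity

$$
Z^2\equiv\|\Psi+\Psi_{\rm lin}\|^2=\|\xi+\xi^{\rm lin}\|_2^2+4P, \tag{S5}
$$

$$
P=\sum_\alpha\iint_{t<t'}\Big(|f_\alpha(t)g(t')|^2+|g_\alpha(t)f(t')|^2\Big)\,dt\,dt' .
$$

The target is the product of $f_2$ and $g_1$. It satisfies $\|\Psi_{\rm tar}\|^2=(1-R_f)(1-R_g)$ and

$$
\langle\Psi_{\rm tar}|\Psi_{\rm lin}\rangle=\|\Psi_{\rm tar}\|^2+\langle f_2|g_2\rangle\langle g_1|f_1\rangle .
$$

The last term has modulus at most $R/2$, so

$$
\|\Psi_{\rm lin}-\Psi_{\rm tar}\|^2\le2R. \tag{S6}
$$

Since $2\varepsilon=1-\|\Psi_{\rm tar}\|^2+\|\Psi+\Psi_{\rm tar}\|^2$, the triangle inequality yields

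$$
\varepsilon\le Q^2\equiv Z^2+3R. \tag{S7}
$$

## 3. Exact solution for interacting emitters

For the chain,

$$
K=\kappa(\sigma_1^\dagger\sigma_1+\sigma_L^\dagger\sigma_L)-i\sum_cJ_c(\sigma_c^\dagger\sigma_{c+1}+\text{h.c.}),
$$

$$
M_1=i\sqrt{2\kappa}\,\sigma_1,\qquad M_2=i\sqrt{2\kappa}\,\sigma_L,\qquad C=-1. \tag{S8}
$$

Identify $\sigma_c^\dagger\sigma_{c'}^\dagger|0\rangle$, for $c<c'$, with the antisymmetric product $e_c\wedge e_{c'}$ of unit vectors. Nearest-neighbor hopping never reorders the excitations, so $K$ acts on each factor separately. Also, $\sigma_1^\dagger\psi=e_1\wedge\psi$ and $\sigma_L^\dagger\psi=\psi\wedge e_L$. It follows that $\chi=\psi_f\wedge\psi_g$ solves the two-excitation equation exactly, with outputs

$$
\xi_1=f_1\psi_g-g_1\psi_f,\qquad \xi_2=g_2\psi_f-f_2\psi_g .
$$

Thus $\xi_1+\xi_1^{\rm lin}=2f_1\psi_g$ and $\xi_2+\xi_2^{\rm lin}=2g_2\psi_f$ contain only reflected light. By (S3), $\|\psi_g(t)\|^2+\int_t^\infty|g|^2\le1$, and likewise for $f$. Therefore (S5) gives $Z^2\le4R+4P_{\rm tr}$, and

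$$
Q^2\le7R+4P_{\rm tr},\qquad P_{\rm tr}=\iint_{t<t'}\Big(|f_2(t)g(t')|^2+|g_1(t)f(t')|^2\Big)\,dt\,dt'. \tag{S9}
$$

After the amplitudes are rescaled, the one-excitation equations are those of an LC ladder with element values $s_c/\Omega$ between unit resistors. We use the classical result for this ladder [10]. Its transmission coefficient is, up to a constant phase,

$$
t_L(\omega)=\prod_{c=1}^L\frac{\Omega}{\Omega e^{i\pi(2c-1-L)/2L}-i\omega},\qquad |t_L(\omega)|^2=\frac1{1+(\omega/\Omega)^{2L}}. \tag{S10}
$$

The poles give all $L$ eigenvalues of $K$ on $\mathcal H_1$, so their real parts are at least $\Omega s_1/2$.

In the upper half plane $t_L$ has no zeros or poles, and $\ln|t_L|^2$ is the Poisson integral of its boundary values. These values are at most $-2L\max(0,\ln|\omega/\Omega|)$. This majorant is even and decreases with $|\omega|$, so its Poisson integral is largest on the imaginary axis. For $0<\zeta\le1$ we obtain

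$$
\sup_\omega|t_L(\omega+i\zeta\Omega)|^2\le\exp\left[-\frac{4L}\pi\int_1^\infty\frac{\zeta\ln x}{x^2+\zeta^2}\,dx\right]\le e^{-\frac{4L}{\pi}(\zeta-\zeta^3/9)} .
$$

The last step uses the alternating series $\zeta-\zeta^3/9+\zeta^5/25-\dots$ for the integral. Plancherel's theorem then gives

$$
\int e^{-2\zeta\Omega t}|f_2|^2dt\le e^{-\frac{4L}{\pi}(\zeta-\zeta^3/9)}\int e^{-2\zeta\Omega t}|f|^2dt , \tag{S11}
$$

and the same bound relates $g_1$ to $g$.

*Gaussian pulses.* With $\Omega^2=L\sigma_\omega^2$, Eq. (S10) gives

$$
R_f,\ R_g\le\frac{\langle\omega^{2L}\rangle}{\Omega^{2L}}=\frac{(2L-1)!!}{L^L}\le\sqrt2\,(2/e)^L\le\sqrt2\,e^{-0.3L}.
$$

In $P_{\rm tr}$, bound the indicator of $t<t'$ by $e^{2\zeta\Omega(t'-t)}$. For these pulses $\int e^{\pm2\zeta\Omega t}|f|^2dt=e^{\zeta^2L/2}$. Taking $\zeta=1/2$ in (S11), we find

$$
P_{\rm tr}\le2e^{(0.25-0.618)L}\le2e^{-0.3L}.
$$

Hence $Q^2\le(14\sqrt2+8)e^{-0.3L}\le28e^{-0.3L}$, which proves (3).

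*Pulses in $\mathcal C(B,T,\mu)$.* With $\Omega=2B$, Eq. (S10) gives $R\le2\mu+2\cdot4^{-L}$. Split $f$ into its part inside $|t|\le T/2$ and a remainder of squared norm at most $\mu$. Apply (S11) with $\zeta=1$ to the first part, noting that $32/(9\pi)>1$. This gives

$$
\int_{-\infty}^{T/2}|f_2|^2dt\le2\mu+2e^{4BT-L}.
$$

Photon $g$ arrives after $T/2$ with probability at most $\mu$. The same estimates hold with the photons interchanged, so $P_{\rm tr}\le6\mu+4e^{4BT-L}$. Hence $Q^2\le38\mu+30e^{4BT-L}$, which proves (4).

## 4. Details of the non-interacting array

*Existence of the positions.* Write $L=2m$ and impose the mirror symmetry $(l_{L+1-c},r_{L+1-c})=(r_c,l_c)$. The first equation in (6) reads $l_c=\ell(r_c)$, where

$$
\ell(r)=\tfrac12\big(\sqrt{2-3r^2}-r\big)
$$

decreases from $1/\sqrt2$ to $0$ on the interval $0<r<1/\sqrt2$. Given $u$, define

$$
r_m=(us_m)^{-1/2},\qquad l_c=\ell(r_c),\qquad r_c=\frac1{u\sqrt{s_cs_{c+1}}\;l_{c+1}}\quad(c<m).
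$$

This satisfies all of (6) except the condition $us_1l_1^2=1$.

For $u\ge16/s_1$, induction using $s_c\ge s_1$ gives $r_c\le1/4$ and $l_c>1/2$ for all $c\le m$. Thus $us_1l_1^2>4$ there. As $u$ decreases, each $r_c$ increases continuously and each $l_c$ decreases. The recursion is therefore defined on an interval $(u_0,\infty)$ with $u_0>0$, and some $l_c$ tends to zero as $u\to u_0$. It must be $l_1$, since otherwise $r_{c-1}$ would diverge. The intermediate value theorem now gives a solution of (6), with

$$
1<u<16/s_1\le8L .
$$

Every $l_c$ and $r_c$ is smaller than 1 and appears in a product that, by (6), is at least $1/(2u)$. Each therefore exceeds $1/(16L)$, and $a_c,b_c=O(L)$.

*The inverse coupling matrix.* Set $\Gamma=1$. Let $\phi_j$ be the propagation phase from emitter 1 to emitter $j$, and let $\mathbf K_{jk}=e^{i|\phi_j-\phi_k|}$. This matrix has a tridiagonal inverse, a fact used for regular arrays in [13]. Direct multiplication shows that

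$$
2\mathbf K^{-1}=e_1e_1^T+e_Ne_N^T+i\sum_{j=1}^{N-1}\left[\cot\theta_j\,(e_je_j^T+e_{j+1}e_{j+1}^T)-\frac{e_je_{j+1}^T+e_{j+1}e_j^T}{\sin\theta_j}\right], \tag{S12}
$$

where $\theta_j=\phi_{j+1}-\phi_j$.

We may assume $\eta a_c,\eta b_c\le1$. Otherwise $\Omega\ge1/O^*(1)$, and (7) and (8) hold trivially for large enough $p$. Inserting our phases gives

$$
2\mathbf K^{-1}=\frac i\eta\Lambda+\mathbf V+\eta\mathbf W,\qquad \mathbf V=e_1e_1^T+e_Ne_N^T-i\mathbf A,\qquad\|\mathbf W\|=O(L). \tag{S13}
$$

The matrix $\mathbf A$ has unit entries linking the last emitter of each trimer with the first emitter of the next. The matrix $\Lambda$ is block diagonal, and its block for trimer $c$ has the quadratic form $(x_1-x_2)^2/a_c+(x_2-x_3)^2/b_c$. By (5), this block has:

- eigenvalue 0, with a constant eigenvector;
- eigenvalue 1, with the unit eigenvector $d^{(c)}=(l_c,-l_c-r_c,r_c)$;
- a third eigenvalue $3l_cr_c/[(2l_c+r_c)(2r_c+l_c)]\le1/3$, obtained from the trace.

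In particular, the pseudoinverse $\Lambda^+$ has norm $O(L)$.

*The bright states.* We also need the $L\times L$ matrix $(\mathbf K_0)_{cc'}=i^{|c-c'|}$, which satisfies $\mathbf K_0+\mathbf K_0^\dagger\ge0$. By (S12),

$$
2\mathbf K_0^{-1}=e_1e_1^T+e_Le_L^T-i\mathbf A_0,
$$

where $\mathbf A_0$ is the adjacency matrix of a path. Let $z$ be a unit eigenvector of this matrix with eigenvalue $\lambda$. Then $|\lambda|\le3$ and $\mathrm{Re}\,\lambda=|z_1|^2+|z_L|^2\equiv\delta^2$. The eigenvalue equation gives $\|(\mathbf A_0+\mathrm{Im}\,\lambda)z\|\le2\delta$.

The eigenvalues $2\cos[k\pi/(L+1)]$ of $\mathbf A_0$ are separated by at least a constant times $L^{-2}$. Thus $z$ lies within $O(L^2\delta)$ of a multiple of one of its unit eigenvectors. These have first component $\sqrt{2/(L+1)}\,\sin[k\pi/(L+1)]$, which is at least a constant times $L^{-3/2}$. Since $|z_1|\le\delta$, it follows that $1/\delta=O(L^{7/2})$. The eigenvalues of $\mathbf K_0$ have real parts at least $2\delta^2/9$, so (S1) gives

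$$
\int_0^\infty\|e^{-\mathbf K_0t}\|\,dt=O^*(1). \tag{S14}
$$

## 5. Reduction of the non-interacting array to the chain

### Equations for the local fields

For $y\in\mathcal H_n$, let $\sigma y$ be the vector with components $\sigma_jy$, and write $\sigma^\dagger F=\sum_j\sigma_j^\dagger F_j$. The total fields at the emitters are $F=\mathbf K(\sigma y+e_1h_1+e_Nh_2)$, with each $F_j\in\mathcal H_{n-1}$. In the frame of the carrier, (S2) takes the exact form

$$
\dot y=-2i\eta n\,y-\sigma^\dagger F,\qquad o_1=F_1-h_1,\qquad o_2=F_N-h_2, \tag{S15}
$$

$$
\left(\frac i\eta\Lambda+\mathbf V+\eta\mathbf W\right)F=2(\sigma y+e_1h_1+e_Nh_2). \tag{S16}
$$

We need only $n=1,2$.

Let $S_c=\sum_{j\in c}\sigma_j$, and let $n_c$ count the excitations in trimer $c$. The dark space $\mathcal D\subset\mathcal H_n$ is the common kernel of the $S_c$. On one trimer, $S_c$ is invertible from two excitations to one. Hence $\mathcal D$ is spanned by products of singly excited dark states on distinct trimers. For any dark state $z$, the commutator $[S_c,S_c^\dagger]=3-2n_c$ gives

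$$
S_cS_{c'}^\dagger z=\delta_{cc'}(3-2n_c)z. \tag{S17}
$$

The factor $3-2n_c$ is never zero. This is where trimers are needed: for pairs, the corresponding factor $2-2n_c$ vanishes on an occupied site.

Hats will denote quantities of an auxiliary chain of $L$ spins. Let $\iota$ be the isometry that replaces an excited spin $c$ by the trimer state $d^{(c)}$. For a chain state $x$, put $v=\sigma\iota x$. Then

$$
v_j=d^{(c)}_j\,\iota\hat\sigma_cx\quad(j\in c),\qquad \Lambda v=v .
$$

Two further operators will appear. The first is $G=\sigma^\dagger\Lambda^+\sigma-n$. It is Hermitian and preserves $\mathcal D$, and therefore also $\mathcal D^\perp$. It vanishes on the range of $\iota$. On the rest of $\mathcal D$ it is at least 2, because the third eigenvalue of each block of $\Lambda$ is at most $1/3$.

The second is $K_0=\sum(\mathbf K_0)_{cc'}S_c^\dagger S_{c'}$. We claim that it has an inverse of norm $O^*(1)$ on $\mathcal D^\perp$. That space is an orthogonal sum of two invariant parts.

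The first part consists of the states $\sum_cS_c^\dagger z_c$ with every $z_c$ dark. By (S17), $K_0$ multiplies each $z_c$ by $3-2n_c$ and then applies the matrix $\mathbf K_0$. Both steps have bounded inverses.

The second part occurs only for $n=2$. It consists of the states $\sum X_{cc'}S_c^\dagger S_{c'}^\dagger|0\rangle$ with $X$ symmetric. Since $S_cS_c^{\dagger2}|0\rangle=4S_c^\dagger|0\rangle$, the operator $K_0$ sends $X$ to

$$
Y=3(\mathbf K_0X'+X'\mathbf K_0),
$$

where $X'$ is $X$ with its diagonal multiplied by $2/3$. The solution is $X'=\frac13\int_0^\infty e^{-\mathbf K_0t}Ye^{-\mathbf K_0t}dt$, and (S14) proves the claim.

### Construction of a trial solution

Introduce the slow time $\tau=\eta^2t$, with a prime denoting $d/d\tau$ from here on. Take an input $\tilde h=\eta\,\iota\hat h(\tau)$, and look for

$$
\tilde y=\iota x+\eta y^{(1)}+\eta^2y^{(2)},\qquad \tilde F=-2i\eta v+\eta^2F^{(2)}+\eta^3F^{(3)} .
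$$

The leading orders of (S15) and (S16) hold identically, because $\sigma^\dagger v=n\,\iota x$ and $\Lambda v=v$.

*Order $\eta$ of (S16).* This reads

$$
i\Lambda F^{(2)}=2(\sigma y^{(1)}+q),\qquad q=i\mathbf Vv+e_1\iota\hat h_1+e_N\iota\hat h_2 .
$$

It is solvable exactly when the right side sums to zero over each trimer. That is, we need $S_cy^{(1)}=-q_c$, where $q_c=\sum_{j\in c}q_j$. Each $q_c$ is dark, so by (S17) we can take

$$
y^{(1)}=-\sum_cS_c^\dagger(3-2n_c)^{-1}q_c+y_d,\qquad F^{(2)}=-2i\Lambda^+(\sigma y^{(1)}+q)+\Theta .
$$

Here $y_d\in\mathcal D$ is still free. So is $\Theta$, which takes a constant value $\Theta_c\in\mathcal H_{n-1}$ on each trimer.

*Order $\eta^2$ of (S15).* This becomes

$$
\iota x'=2iGy^{(1)}+2i\sigma^\dagger\Lambda^+q-\sum_cS_c^\dagger\Theta_c . \tag{S18}
$$

Project it first onto the range of $\iota$. The first and last terms on the right drop out, leaving $x'=2i(\sigma\iota)^\dagger q$. Explicitly,

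$$
x'=-2\Big[l_1^2\hat\sigma_1^\dagger\hat\sigma_1+r_L^2\hat\sigma_L^\dagger\hat\sigma_L-i\sum_cr_cl_{c+1}(\hat\sigma_c^\dagger\hat\sigma_{c+1}+\text{h.c.})\Big]x+2i\big(l_1\hat\sigma_1^\dagger\hat h_1+r_L\hat\sigma_L^\dagger\hat h_2\big). \tag{S19}
$$

The leading left output is $-\eta\,\iota(\hat h_1+2il_1\hat\sigma_1x)$, and the right output is analogous. These are precisely the equations (S8) of the chain. By (6), its couplings are those of (2) with cutoff $2/u$ in slow time, that is, $2\eta^2/u=\Omega$ in real time. We denote its output by $\hat o$.

The projection of (S18) onto the rest of $\mathcal D$ fixes $y_d$, since $G\ge2$ there. The projection onto $\mathcal D^\perp$ has the form $\sum_cS_c^\dagger\Theta_c=w$, where $w\in\mathcal D^\perp$ is now known.

*Order $\eta^2$ of (S16).* This reads

$$
i\Lambda F^{(3)}+\mathbf VF^{(2)}-2i\mathbf Wv=2\sigma y^{(2)}.
$$

Summing the entries of $\mathbf V$ over trimers gives $2\mathbf K_0^{-1}$. The solvability condition is therefore

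$$
\Theta_c=\sum_{c'}(\mathbf K_0)_{cc'}\big(S_{c'}y^{(2)}-k_{c'}\big),
$$

where the $k_c$ collect terms that are already known. Both conditions on $\Theta$ hold if

$$
K_0y^{(2)}=w+\sum_{cc'}(\mathbf K_0)_{cc'}S_c^\dagger k_{c'} .
$$

The right side lies in $\mathcal D^\perp$, so this determines $y^{(2)}$. It then fixes $\Theta$, and applying $\Lambda^+$ gives $F^{(3)}$.

### Bound on the remainder

Every coefficient above is a time-independent linear function of $(x,\hat h)$ with norm $O^*(1)$. Put $m(\tau)=\|x\|+\|\hat h\|$. The residual in (S16) is $O^*(\eta^3)\,m$. Since $\|\mathbf K\|\le N$, the exact field generated by $(\tilde y,\tilde h)$ differs from $\tilde F$ by an amount of the same order. Thus $\tilde y$ solves the exact array equations with a forcing $\rho$ and an output $\tilde o$ such that

$$
\|\rho\|=O^*(\eta^3)\,(m+\|\hat h'\|),\qquad\|\tilde o-\eta\iota\hat o\|=O^*(\eta^2)\,m,\qquad\|\tilde y-\iota x\|=O^*(\eta)\,m .
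$$

Suppose that

$$
\int(m+\|\hat h'\|)\,d\tau=O^*(1). \tag{S20}
$$

Then $\sup m=O^*(1)$ as well. Because $dt=d\tau/\eta^2$, we have $\|\rho\|_1=O^*(\eta)$. Apply (S4) to the difference between $\tilde y$ and the true solution $y$ with input $h$. The result is

$$
\sup_t\|y-\iota x\|,\quad\|o-\eta\iota\hat o\|_2\ \le\ \|h-\tilde h\|_2+O^*(\eta). \tag{S21}
$$

Call a pulse *regular* if $\|f\|_2\le1$ and $\hat f(\tau)=f(t)/\eta$ satisfies $\int(|\hat f|+|\hat f'|)\,d\tau=O^*(1)$. Let $f$ and $g$ be regular.

For $n=1$ we take $h=\tilde h$. In slow time the chain's decay rates are at least $s_1/u\ge1/(4L^2)$, so (S1) gives (S20). By (S21), $\psi_f$ and $\psi_g$ are uniformly within $O^*(\eta)$ of their chain counterparts $\iota x_f$ and $\iota x_g$. The outputs $f_\alpha,g_\alpha$ are within $O^*(\eta)$ of the chain's outputs in $L^2$.

For $n=2$ we take $\hat h=(\hat fx_g,\hat gx_f)$ and $x=x_f\wedge x_g$. Condition (S20) holds again, because $\|x_f\|,\|x_g\|\le1$ and their derivatives are $O^*(1)$. Moreover,

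$$
h-\tilde h=\big(f(\psi_g-\iota x_g),\ g(\psi_f-\iota x_f)\big)
$$

has $L^2$ norm $O^*(\eta)$. Hence $\xi$ is also within $O^*(\eta)$ of its chain counterpart.

It follows that $\|\xi+\xi^{\rm lin}\|_2$, $\sqrt P$ and $\sqrt R$ each differ from their chain values by $O^*(\eta)$. By (S5) and (S7),

$$
Q_{\rm array}\le Q_{\rm chain}+O^*(\eta). \tag{S22}
$$

*Gaussian pulses.* Their spectral width in slow time is $2/(u\sqrt L)$, so they are regular. Using $(a+b)^2\le\frac{15}{14}a^2+15b^2$ and Section 3, we obtain

$$
\varepsilon\le30e^{-0.3L}+O^*(\eta^2).
$$

Since $\eta^2=u\sqrt L\,\sigma_\omega/2\Gamma$ and $N=3L$, this is (7).

*Pulses in $\mathcal C(B,T,\mu)$.* We may assume $BT\le L$, since otherwise (8) is trivial. Truncate $f$ to $|t|\le T/2$. Then multiply its spectrum by $\varphi(\omega/B)$, where $\varphi$ is a fixed smooth function of compact support, with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. The new pulse $f_*$ obeys

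$$
\|f-f_*\|_2\le3\sqrt\mu,\qquad \|f_*\|_1=O(\sqrt T),\qquad \|\dot f_*\|_1=O(B\sqrt T).
$$

As $\eta^2=uB$, it is regular. Treat $g$ in the same way.

In either device, $\Psi+\Psi_{\rm lin}$ is bilinear in $f,g$ with norm at most 2, and the reflected amplitudes are contractions of the inputs. The replacement therefore changes $Q$ by $O(\sqrt\mu)$. Combining this with (S22) and the bound on $Q_{\rm chain}$ from Section 3 proves (8).

## 6. Minimum number of emitters

Consider any device of the form (S2). We first show that its nonlinear response passes through only $N$ functions of time. This is the familiar structure of scattering from $N$ local nonlinearities [14].

Define

$$
\chi_0=\sum_{j\ne k}\psi_{f,j}\psi_{g,k}\,\sigma_j^\dagger\sigma_k^\dagger|0\rangle,\qquad w_j=\psi_{f,j}\psi_{g,j}.
$$

Then $\sigma_j\chi_0=\psi_{f,j}\psi_g+\psi_{g,j}\psi_f-2w_j\sigma_j^\dagger|0\rangle$. Writing $M_\beta=\sum_jM_{\beta j}\sigma_j$, we find that $\chi_1=\chi-\chi_0$ obeys

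$$
\dot\chi_1=-K\chi_1+2\sum_{jk}K_{jk}w_k\,\sigma_j^\dagger\sigma_k^\dagger|0\rangle ,
$$

$$
\xi_\alpha-\xi_\alpha^{\rm lin}=\sum_\beta C_{\alpha\beta}\Big(M_\beta\chi_1-2\sum_jM_{\beta j}w_j\sigma_j^\dagger|0\rangle\Big).
$$

By Section 2, $\xi-\xi^{\rm lin}$ determines $\Psi-\Psi_{\rm lin}$. Hence $\Psi-\Psi_{\rm lin}$ is a time-invariant linear function of $w_1,\dots,w_N$. Any undamped two-excitation modes decouple from the outputs and play no role.

The map $\Delta$ from the two-photon input to $\Psi-\Psi_{\rm lin}$ has norm at most 2 and conserves the total frequency $E$. At fixed $E$, the Fourier component of each $w_j$ is a single linear functional of the input. The restriction $\Delta_E$ therefore has rank at most $N$, and

$$
\mathrm{tr}\,\Delta_E^\dagger\Delta_E\le4N .
$$

Now take two Gaussians with $\sigma_\omega^2=B/T$, centered at $(\nu_0,t_0)$ and $(-\nu_0,-t_0)$ in frequency and time. Let $|\nu_0|\le B/2$ and $|t_0|\le T/4$. Their probabilities outside the band and outside the window are at most $e^{-BT/8}\le\mu$, so they belong to $\mathcal C(B,T,\mu)$.

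With $\nu=(\omega_1-\omega_2)/2$, their joint spectrum is a fixed normalized function of $E$ times a normalized Gaussian $b(\nu-\nu_0)e^{2i\nu t_0}$. The projectors onto these Gaussians, integrated over the whole $(\nu_0,2t_0)$ plane, sum to $2\pi$ times the identity. Our rectangle has area $BT$, so the average projector over it is at most $2\pi/(BT)$ times the identity. Some pair in the rectangle therefore satisfies

$$
\|\Psi-\Psi_{\rm lin}\|^2\le\frac{8\pi N}{BT}. \tag{S23}
$$

Suppose this pair has error at most $\varepsilon<1/5$; for larger $\varepsilon$, (9) is trivial. Then $\|\Psi+\Psi_{\rm tar}\|^2\le2\varepsilon$ and $\|\Psi_{\rm tar}\|\ge1-\varepsilon$. The latter implies $R\le4\varepsilon$. By (S6),

$$
Z\le\sqrt{2\varepsilon}+\sqrt{8\varepsilon}=\sqrt{18\varepsilon}.
$$

Both $\Psi$ and $\Psi_{\rm lin}$ are normalized, so

$$
\|\Psi-\Psi_{\rm lin}\|^2=4-Z^2\ge4-18\varepsilon .
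$$

Comparison with (S23) proves (9).
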